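# Longest increasing subsequences of random colored permutations with any number of colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin proved that, for a fixed number $m$ of colors, the length of the longest increasing subsequence of a random colored permutation of order $n$ has the limit law $F^m$, where $F$ is the Tracy–Widom distribution function. We let $m$ be arbitrary. At integer points the error of Borodin's approximation has exact order $\min\{1,(m\log^5(2m)/n)^{1/3}\}$, so the approximation is valid if and only if $m=o(n/\log^5n)$. In this range we give an asymptotic expansion to all orders, uniform in $m$. We also find the limit laws for every rate of growth of $m$.

## 1. Introduction

Baik, Deift, and Johansson [BDJ] showed that the length of the longest increasing subsequence of a random permutation, suitably normalized, converges to the Tracy–Widom law $F$ of [TW1]. For signed permutations Tracy and Widom [TW2] found the limit $F^2$. Borodin [Bo] extended both results to the length $L=L_n^{col(m)}$ for $m$-colored permutations. He proved that for fixed $m$ and $n\to\infty$,
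$$
\mathbb P\{L\le \ell\}-F^m(t)\to0,\qquad t=t(\ell)=\frac{\ell-2\sqrt{mn}}{m^{2/3}(mn)^{1/6}}. \tag{1.1}
$$

The error in (1.1) has been studied for $m=1$. Johansson's de-Poissonization lemma [J] gives $O(n^{-1/6}\sqrt{\log n})$ at integer points. Baik and Jenkins [BJ] computed the first correction in the Poissonized model, and Forrester and Mays [FM] conjectured that the correction at fixed $n$ has order $n^{-1/3}$. Bornemann [Bn] obtained expansions to all orders for bounded $t$. His result is unconditional in the Poissonized model; at fixed $n$ it assumes a "tameness hypothesis" on the zeros of a generating function. Recently Xia [X], in proving Chen's log-concavity conjecture for large $n$, carried out a quantitative de-Poissonization without such a hypothesis, using a bound that comes from an integral over the unitary group. We know of no earlier results for growing $m$.

The present paper treats all pairs $(n,m)$. Our main result (Theorem 7.1) is that
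$$
\sup_{\ell\in\mathbb Z}\big|\mathbb P\{L\le \ell\}-F^m(t(\ell))\big|\ \asymp\ \min\Big\{1,\Big(\frac{m\log^5(2m)}{n}\Big)^{1/3}\Big\}
$$
with absolute constants. Thus (1.1) holds uniformly in $\ell$ exactly when $m=o(n/\log^5 n)$. The upper bound is the first case of a complete asymptotic expansion, uniform in $m$ and $\ell$ (Theorem 7.2). For $m=1$ this is Bornemann's expansion, with no tameness hypothesis and no restriction on $t$.

For large $m$ we give a second approximation, in terms of Bessel functions (Theorem 6.1). It determines the limit laws for all sequences $m\to\infty$ (Theorem 6.2):

- the Gumbel law, if $m\ll n/\log^2n$;
- a law whose distribution function has a piecewise linear logarithm, if $m\asymp n/\log^2 n$;
- a reflected, possibly truncated, exponential law, if $m\gg n/\log^2n$.

A related transition for maxima of Poisson variables is described in [ACH]. For the range of validity of the Tracy–Widom upper tail in random matrix ensembles, see [EKS].

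We start from the splitting into colors used in [Bo] and write the Poissonized distribution function as a single Fredholm determinant. The main tool is an inequality for such determinants (Lemma 4.3) which does not deteriorate as $m$ grows. To return to fixed $n$ we use analytic de-Poissonization [JS] together with the unitary group bound, as in [X]. We claim no novelty for that step. For $m=1$ and bounded $t$, it is the only essential addition to [Bn].

Below, $c$ and $C$ are positive absolute constants which may change from line to line. Subscripts indicate dependence on a parameter.

## 2. Colored permutations

An *$m$-colored permutation* of order $n$ is a permutation of $\{1,\dots,n\}$ together with a color from $\{1,\dots,m\}$ for each point. All $m^nn!$ of them are equally likely. Let $l_p$ be the largest number of terms in an increasing subsequence of color $p$. Following Rains [R], put
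$$
L=L_n^{col(m)}=\max_{1\le p\le m}\{m(l_p-1)+p\}.
$$

Write an integer $\ell\ge0$ as $\ell=mk+j$ with $0\le j<m$, and put $\theta=j/m$. Set $k_p=k+1$ for $p\le j$ and $k_p=k$ for $p>j$. Then $L\le\ell$ if and only if $l_p\le k_p$ for all $p$. We shall use the notation
$$
s=\sqrt{n/m},\qquad h=s^{-1/3}=(m/n)^{1/6},
$$
in which $t(\ell)=h(\ell/m-2s)$.

Let $q_n=\mathbb P\{L_n^{col(m)}\le\ell\}$ and $q_0=1$. Deleting a point shows that $q_n$ is nonincreasing in $n$. Define the entire functions
$$
G(z)=e^{-z}\sum_{n\ge0}q_n\frac{z^n}{n!},\qquad P_k(x)=e^{-x^2}\sum_{n\ge0}\mathbb P\{L_n^{col(1)}\le k\}\frac{x^{2n}}{n!}.
$$
The sizes of the color classes are multinomial. Given the sizes, the classes carry independent uniform permutations (cf. [Bo]). Hence
$$
G(z)=\prod_{p=1}^mP_{k_p}\big(\sqrt{z/m}\big). \tag{2.1}
$$

## 3. Expectations over unitary groups

**Proposition 3.1** [G], [R]. *With the expectation taken over Haar measure (and equal to $1$ for $k=0$),*
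$$
P_k(x)=e^{-x^2}\,\mathbb E_{U\in U(k)}\exp\big(x\operatorname{Tr}(U+U^*)\big).
$$

The trace is real and $0\le P_k\le1$ on the real line. Therefore $|e^{x^2}P_k(x)|\le e^{(\operatorname{Re}x)^2}$, which is the bound used in [X]. By (2.1),
$$
|e^zG(z)|\le e^{(|z|+\operatorname{Re}z)/2}. \tag{3.1}
$$

Define $\tau_r(n)$ by $\sum_r\tau_r(n)x^r=e^{-nx}(1+x)^n$. It is a polynomial in $n$ of degree at most $r/2$, and $\tau_0=1$, $\tau_1=0$, $\tau_2=-n/2$.

**Lemma 3.2** (cf. [JS], [X]). *Suppose that $|G(z)-g|\le M$ for $|z-n|\le R\sqrt n$, where $g$ is a constant. Then for every $N\ge1$,*
$$
\Big|q_n-\sum_{r<N}\tau_r(n)G^{(r)}(n)\Big|\le C_N\big(MR^{-N}+e^{-R^2/32}\big).
$$

*Proof.* The functional $f\mapsto n![z^n]e^zf(z)$ sends $G$ to $q_n$ and $(z-n)^r$ to $r!\,\tau_r(n)$. Let $\rho$ be $G$ minus its Taylor polynomial of degree $N-1$ at $n$. By the formulas of Cauchy and Stirling, the left-hand side is at most
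$$
C\sqrt n\int_{-\pi}^{\pi}|e^{z-n}\rho(z)|\,d\phi,\qquad z=ne^{i\phi}.
$$
Put $u=|z-n|/\sqrt n\ge2\sqrt n|\phi|/\pi$. Then $|e^{z-n}|=e^{-u^2/2}$, and (3.1) gives $|e^{z-n}G(z)|\le e^{-u^2/4}$.

For $u\le R/2$, Cauchy's estimates give $|\rho|\le 2M(u/R)^N$. For $u>R/2$, the Taylor polynomial is bounded by $1+C_NM(u/R)^N$. In both cases
$$
|e^{z-n}\rho(z)|\le C_NMR^{-N}u^Ne^{-u^2/2}+2e^{-R^2/32}e^{-u^2/8}.
$$
Integration completes the proof. ∎

## 4. Hankel operators

Throughout, $\|\cdot\|$ is the Hilbert–Schmidt norm, and a *contraction* is an operator of operator norm at most $1$. The function
$$
\Phi(A)=\det(1-A^2)
$$
is holomorphic on the space of Hilbert–Schmidt operators and multiplicative on direct sums.

The Hankel operator on $L^2(0,\infty)$ with *symbol* $\varphi$ has kernel $\varphi(a+a')$. Its squared norm is $\int_0^\infty a|\varphi(a)|^2da$. The *dilation* $\varphi(a)\mapsto\sigma\varphi(\sigma a)$, $\sigma>0$, is a unitary equivalence. Let $A_t$ have symbol $\operatorname{Ai}(t+a)$, and put $T(t)=\|A_t\|^2$. This function is positive and decreasing.

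**Proposition 4.1** [TW1]. *For real $t$, $A_t$ is a self-adjoint contraction and $F(t)=\Phi(A_t)$.*

We shall use the standard asymptotics $T(t)\asymp|t|^{3/2}$ as $t\to-\infty$ and, as $t\to+\infty$,
$$
1-F\sim T\sim\frac{e^{-\frac43t^{3/2}}}{16\pi t^{3/2}},\qquad F'\sim-T'\sim2\sqrt t\,T,\qquad F''=O(tT). \tag{4.1}
$$

Let $B_k(x)$ have symbol $2xe^{-a}J_k(2xe^{-a})$.

**Proposition 4.2** [BF], [TW3]. *For $x>0$, $B_k(x)$ is a self-adjoint contraction. For all complex $x$, $P_k(x)=\Phi(B_k(x))$.*

In the cited form, $P_k(x)$ is the Fredholm determinant on $L^2(0,4x^2)$ of the Bessel kernel $\frac14\int_0^1J_k(\sqrt{\sigma y})J_k(\sqrt{\sigma y'})\,d\sigma$, which is the restriction of a projection. The substitution $y=4x^2e^{-2a}$ turns this operator into $B_k(x)^2$. The identity extends to complex $x$ by analyticity. Consequently
$$
G(z)=\Phi\Big(\bigoplus_{p=1}^mB_{k_p}\big(\sqrt{z/m}\big)\Big). \tag{4.2}
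$$

**Lemma 4.3.** *Let $A\neq0$ be a self-adjoint Hilbert–Schmidt contraction. For every Hilbert–Schmidt operator $E$,*
$$
|\Phi(A+E)|\le\exp\big(-\tfrac12\|A\|^2+3\|E\|^2\big). \tag{4.3}
$$
*Put $\mu=\|A\|^2e^{-\|A\|^2/4}$. If $\|E\|,\|E'\|\le\|A\|/8$, then*
$$
|\Phi(A+E)-\Phi(A+E')|\le C\mu\,\frac{\|E-E'\|}{\|A\|}. \tag{4.4}
$$

*Proof.* Let $(e_r)$ be an orthonormal basis with $Ae_r=a_re_r$. By compressing to finitely many $e_r$ and passing to the limit, we may assume for (4.3) that the dimension is finite. Choose $\varepsilon_r\in\mathbb C$ with
$$
|\varepsilon_r|=|Ee_r|,\qquad \operatorname{Re}\varepsilon_r=\operatorname{Re}\langle Ee_r,e_r\rangle.
$$
The vector $(1\pm(A+E))e_r$ has length $|1\pm(a_r+\varepsilon_r)|$. Hadamard's inequality, applied to both factors of $\det(1-A-E)\det(1+A+E)$, gives
$$
|\Phi(A+E)|\le\prod_r|1-(a_r+\varepsilon_r)^2|.
$$
Since $|a_r|\le1$, the $r$th factor is at most
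$$
1-a_r^2+2|a_r\varepsilon_r|+|\varepsilon_r|^2\le1-\tfrac12a_r^2+3|\varepsilon_r|^2 .
$$
This proves (4.3).

Next, $|\Phi(A+E)-\Phi(A)|\le C\mu$ whenever $\|E\|\le\|A\|/4$. For $\|A\|\ge1$ this follows from (4.3). For $\|A\|\le1$ it follows from the standard bound $|\Phi(B)-1|\le e^{\|B\|^2}-1$. Cauchy's estimate on the ball of half the radius gives (4.4). ∎

The next result is needed only to identify the first correction term.

**Proposition 4.4** [BJ, Theorem 1.3], [Bn, Part I]. *As $s\to\infty$, with $h=s^{-1/3}$ and uniformly for bounded $t=h(k-2s)$,*
$$
P_k(s)=F(t)-h^2\Big(\frac{t^2}{60}F'(t)+\frac1{10}F''(t)\Big)+O(h^3).
$$

## 5. Two lemmas on Bessel operators

In this section $s>0$ is arbitrary and $h=s^{-1/3}$. Put
$$
b=b(t)=\begin{cases}t^{5/4},&t\ge1,\\ e^{1-t},&t\le1.\end{cases}
$$

**Lemma 5.1.** *For $t\in\mathbb R$ and $\vartheta\in[-1,1]$ there are operators $A^{(r)}(w)=A^{(r)}(t,\vartheta,w)$, $r\ge0$, holomorphic in $|w|\le1/b$, such that $A^{(0)}(w)=A_{t+w}$ and*
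$$
\|A^{(0)}(w)-A_t\|\le Cb|w|\,\|A_t\|,\qquad \|A^{(r)}(w)\|\le C_rb^r\|A_t\|\quad(r\ge1).
$$
*Suppose that $hb\le1$ and that $\kappa=2s+t/h+\vartheta$ is a nonnegative integer. Let $\tilde B(w)$ be the dilation of $B_\kappa(se^{-h^2w/2})$ with $\sigma=h^2/2$. Then, for $N\ge1$ and $|w|\le 1/b$,*
$$
\Big\|\tilde B(w)-\sum_{r<N}h^rA^{(r)}(w)\Big\|\le C_N(hb)^N\|A_t\|.
$$

*Proof.* Put $\beta=\max(1,t)^{1/2}$ and $\mathcal N=\beta^{-3/2}e^{\beta^3/3-t\beta}$. We have $\beta^{5/2}\le b$. By (4.1) and the monotonicity of $T$,
$$
\beta^{5r/2}\mathcal N\le Cb^r\|A_t\|\qquad(r\ge1). \tag{5.1}
$$

Let $y=a+w$ with $a\ge0$ and $|w|\le1/\beta$. The symbol of $\tilde B(w)$ is $h^{-1}e^{-h^2y/2}J_\kappa(2se^{-h^2y/2})$. By Bessel's integral it equals
$$
\frac1{2\pi i}\int_{\beta-i\pi/h}^{\beta+i\pi/h}e^{f(h^2)-\vartheta hv}\,dv,\qquad
f(\eta)=\frac2\eta\Big(e^{-\eta y/2}\,\frac{\sinh(\sqrt\eta\,v)}{\sqrt\eta}-v\Big)-tv-\frac{\eta y}2 .
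$$
The function $f$ is entire in $\eta$, with $f(0)=v^3/3-(t+y)v$. Its other Taylor coefficients are polynomials in $v$ and $y$.

Write $v=\beta+iu$ and $X=|v|+\sqrt a$, and let $0\le\eta\le h^2$. On the contour $|hv|\le4$. The $r$th derivative in $\eta$ of $e^{-\eta y/2}\sinh(\sqrt\eta v)/\sqrt\eta$ is therefore $O_r(X^{2r+1})$. It follows that
$$
|f^{(r)}(\eta)|\le C_rX^{2r+3}\le C_rX^{5r}\qquad(r\ge1). \tag{5.2}
$$

For $w=0$, with $S=\sinh(\sqrt\eta\beta)/\sqrt\eta\ge\beta$, we have
$$
\operatorname{Re}f=\frac2\eta(S-\beta)-t\beta-\frac{2S}\eta\Big(1-e^{-\eta a/2}\cos(\sqrt\eta\,u)\Big)-\frac{\eta a}2 .
$$
The first term is $\beta^3/3+O(1)$, since $\eta\beta^5\le1$. The large bracket is at least $c\eta(u^2+\min(a,1/\eta))$, since $|\sqrt\eta u|\le\pi$. Also $\beta\min(a,1/\eta)+\eta a\ge\sqrt{\beta a}-1$. Finally $|\partial_yf|\le C|v|$, so passing to $|w|\le1/\beta$ changes $f$ by $O(1+|u|)$. Thus
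$$
|e^{f(\eta)}|\le\Omega:=C\exp\big(\beta^3/3-t\beta-c\beta u^2-c\sqrt{\beta a}\big). \tag{5.3}
$$
For $\eta=0$ this holds for all real $u$.

Apply Taylor's formula to $e^{f(\eta)}$ and to $e^{-\vartheta hv}$. By (5.2) and (5.3), with $Y=hX^{5/2}$,
$$
e^{f(h^2)-\vartheta hv}=e^{f(0)}\sum_{r<N}h^rp_r(v,y,\vartheta)+O_N\big((Y^N+Y^{2N})\Omega\big).
$$
Here the $p_r$ are polynomials with $p_0=1$ and $|p_r|\le C_rX^{5r/2}$. Define $A^{(r)}(w)$ by the symbol
$$
\frac1{2\pi i}\int_{\beta+i\mathbb R}e^{f(0)}p_r\,dv .
$$
For $r=0$ this is $\operatorname{Ai}(t+y)$.

Since $X/\beta\le1+\sqrt\beta|u|+\sqrt{\beta a}$, any power of $X/\beta$ can be absorbed into $\Omega$ by changing its constants. The Hankel operator with symbol $\int\Omega\,du$ has norm $O(\mathcal N)$, and the part $|u|>\pi/h$ contributes $O(e^{-c/h^2}\mathcal N)$. Hence $\|A^{(r)}(w)\|\le C_r\beta^{5r/2}\mathcal N$, and the remainder has norm at most $C_N(h\beta^{5/2})^N\mathcal N$. The Schwarz lemma gives $\|A^{(0)}(w)-A_t\|\le C\beta|w|\mathcal N$. Now apply (5.1). ∎

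Put $T_k=\|B_k(s)\|^2$. Then
$$
T_k=\int_0^{2s}xJ_k(x)^2\log\frac{2s}x\,dx=\sum_{a\ge1}aJ_{k+a}(2s)^2. \tag{5.4}
$$
To check the second equality, regard both sides as functions of $x=2s$. They are $O(x^2)$ at the origin, and $(x\partial_x)^2$ sends each of them to $x^2J_k(x)^2$. For the sum this follows from $2J_r'=J_{r-1}-J_{r+1}$ and $(xJ_rJ_{r+1})'=x(J_r^2-J_{r+1}^2)$. In particular, $T_k$ increases in $s$ and decreases in $k$.

For real $\kappa=2s\cosh\alpha$ with $\alpha>0$, put
$$
\Psi(\kappa)=\frac{\exp\big(-4s(\alpha\cosh\alpha-\sinh\alpha)\big)}{16\pi s\sinh^3\alpha}.
$$

**Lemma 5.2.**

(a) *$T_k\le s^{2k+2}/(k+1)!^2$.*

(b) *$T_k\ge c$ if $1\le k\le2s$, and $T_0\ge c\min(1,s^2)$.*

(c) *If $2s\le k+2$, then*
$$
\frac12\Big(\frac s{k+2}\Big)^2\le \frac{T_{k+1}}{T_k}\le\Big(\frac{2s}{k+2}\Big)^2.
$$

(d) *If $2s\le k+1$, $\kappa\in\{k,k+1\}$, and $|\zeta|\le1/(k+1)$, then*
$$
\|B_\kappa(se^\zeta)-B_\kappa(s)\|\le C(k+1)|\zeta|\,\|B_\kappa(s)\|.
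$$

(e) *Let $\nu=2s\cosh\alpha$, where $\alpha$ is bounded and $s\alpha^3\to\infty$. Then $T_k\sim\Psi(\nu)e^{-2\alpha(k-\nu)}$, uniformly for $k-\nu=O(1/\alpha)$.*

*Proof.* (a) Insert $|J_k(x)|\le(x/2)^k/k!$ in (5.4).

(b) At $2s=k$ the numbers $T_k$ are positive, and by Lemma 5.1 they tend to $T(0)>0$. Now use monotonicity in $s$. The claim about $T_0$ is clear from (5.4).

(c) Downward induction in the recurrence $xJ_r=2(r+1)J_{r+1}-xJ_{r+2}$, starting from large $r$, gives
$$
J_r(x)>0,\qquad \frac{x}{2(r+1)}\le\frac{J_{r+1}(x)}{J_r(x)}\le\frac x{r+1}\qquad(0<x\le r+1). \tag{5.5}
$$
The upper bound in (c) follows term by term from (5.4). For the lower bound,
$$
T_k-T_{k+1}=\sum_{a\ge1}J_{k+a}(2s)^2\le J_{k+1}(2s)^2+T_{k+1}\le\Big(\frac{(k+2)^2}{s^2}+1\Big)T_{k+1},
$$
and $(k+2)^2/s^2\ge4$.

(d) Let $0<x\le k+1$ and $g(\zeta)=J_\kappa(xe^\zeta)$. Then $g''=(\kappa^2-x^2e^{2\zeta})g$. By (5.5),
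$$
|g'(0)|=|\kappa J_\kappa(x)-xJ_{\kappa+1}(x)|\le2(k+1)g(0).
$$
Gronwall's inequality gives $|e^\zeta g(\zeta)-g(0)|\le C(k+1)|\zeta|g(0)$. This is the required estimate for the symbols, pointwise.

(e) Write $I(\kappa)=4s(\alpha\cosh\alpha-\sinh\alpha)$ for $\kappa=2s\cosh\alpha$. Debye's formula states that
$$
J_\kappa(2s)^2\sim\frac{e^{-I(\kappa)}}{4\pi s\sinh\alpha}.
$$
It holds uniformly as $\kappa\to\infty$ and $I(\kappa)\to\infty$, by the uniform expansion [DLMF, 10.20.4].

We have $I'=2\alpha$ and $I''=1/(s\sinh\alpha)>0$. A change of $\kappa$ by $d=O(1/\alpha)$ therefore changes $\alpha$ by $o(\alpha)$ and changes $I$ by $2\alpha d+o(1)$. Hence $\Psi(k)\sim\Psi(\nu)e^{-2\alpha(k-\nu)}$, and it suffices to treat $\nu=k$.

In that case $J_{k+a}^2\sim J_k^2e^{-2\alpha a}$ for $a=O(1/\alpha)$. By convexity of $I$, also $J_{k+a}^2\le(1+o(1))J_k^2e^{-2\alpha a}$ for all $a\ge1$. Summing in (5.4) gives $T_k\sim J_k^2/(4\sinh^2\alpha)\sim\Psi(k)$. ∎

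## 6. Asymptotics for many colors

We return to $s=\sqrt{n/m}$. For $\ell=mk+j$ put
$$
\Lambda(\ell)=(m-j)T_k+jT_{k+1}.
$$
This is the linear interpolation of the sequence $mT_k$ at the point $\ell/m$.

**Theorem 6.1.** *For all $n,m\ge1$ and all integers $\ell\ge0$,*
$$
\big|\mathbb P\{L\le\ell\}-e^{-\Lambda(\ell)}\big|\le C\Big(\frac1m+\frac{\log^2(2n)}n\Big).
$$

*Proof.* Let $\mathbf B=\bigoplus_pB_{k_p}(s)$, and let $x_r\in[0,1]$ be the eigenvalues of $\mathbf B^2$. Then $\sum x_r=\Lambda$ and $G(n)=\prod(1-x_r)\le e^{-\Lambda}$. We distinguish three cases.

*Case 1: $k+1<2s$.* By Lemma 5.2(b), $\Lambda\ge cm$. A Poisson variable with mean $n$ is at most $n$ with probability at least $1/2$. So the monotonicity of $q_n$ gives $q_n\le2G(n)\le2e^{-cm}$.

*Case 2: $k\ge e^2s+\log n$.* By Lemma 5.2(a),
$$
\Lambda\le mT_k\le\frac{ms^{2k+2}}{(k+1)!^2}\le n\Big(\frac{es}k\Big)^{2k}\le\frac1n. \tag{6.1}
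$$
The expected number of monochromatic increasing subsequences with $k+1$ terms is $m^{-k}\binom n{k+1}/(k+1)!$. This is also at most $ms^{2k+2}/(k+1)!^2$. Hence $1-q_n\le1/n$.

*Case 3: the remaining $k$.* Here $(k+2)^2/n\le C(1/m+\log^2(2n)/n)$. By (4.2), Lemma 5.2(d), and Lemma 4.3 with $A=\mathbf B$, we have
$$
|G(ne^{2\zeta})-G(n)|\le C\qquad\text{for } |\zeta|\le c/(k+1).
$$
Lemma 3.2 with $N=2$ and $R=c\sqrt n/(k+1)$ gives $|q_n-G(n)|\le C(k+1)^2/n$.

Since $0\le1-(1-x)e^x\le x^2$ on $[0,1]$, and each $x_r\le T_k$,
$$
0\le e^{-\Lambda}-G(n)\le e^{-\Lambda}\sum x_r^2\le e^{-\Lambda}\Lambda T_k .
$$
By Lemma 5.2(c),
$$
T_k\le\frac{2(k+2)^2}{n}\,mT_{k+1}\le\frac{2(k+2)^2}n\,\Lambda. \tag{6.2}
$$
As $\Lambda^2e^{-\Lambda}$ is bounded, the proof is complete. ∎

Let $\nu=2s\cosh\alpha$, $\alpha>0$, be the unique solution of $m\Psi(\nu)=1$.

**Theorem 6.2.** *Let $n\to\infty$, $m\to\infty$, and $\sqrt{m/n}\,\log m\to\gamma\in[0,\infty]$.*

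(i) *If $\gamma=0$, then $\alpha\sim(3\log m/(4s))^{1/3}$ and*
$$
\mathbb P\{2\alpha(L/m-\nu)\le y\}\to\exp(-e^{-y}).
$$

(ii) *If $0<\gamma<\infty$, then $\alpha\to\alpha_0$, where $4(\alpha_0\cosh\alpha_0-\sinh\alpha_0)=\gamma$. If moreover $\nu-\lfloor\nu\rfloor\to\xi$, then*
$$
\mathbb P\{L/m-\lfloor\nu\rfloor\le y\}\to e^{-\psi(y)}.
$$
*Here $\psi(r)=e^{-2\alpha_0(r-\xi)}$ for $r\in\mathbb Z$, and $\psi$ is linear between consecutive integers.*

(iii) *If $\gamma=\infty$, every subsequence has a further subsequence along which one can choose $k=k(n)\ge0$ with*
$$
mT_{k+1}\to0,\qquad \lambda_n:=mT_k\to\lambda\in(0,\infty].
$$
*For any such choice, $\lambda_n(k+1-L/m)$ converges in distribution to $\min(\mathcal E,\lambda)$, where $\mathcal E$ is a standard exponential variable.*

Together with (1.1), this covers a subsequence of every sequence $m=m(n)$.

*Proof.* Let $\gamma<\infty$, so that $s\to\infty$. The equation for $\alpha$ reads
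$$
\log m=4s(\alpha\cosh\alpha-\sinh\alpha)+\log(16\pi s\sinh^3\alpha).
$$
The last term is positive for $\alpha\ge1$, so $\alpha$ is bounded. Then $m\to\infty$ forces $s\alpha^3\to\infty$, and the last term is negligible. This gives the stated behavior of $\alpha$. By Lemma 5.2(e), $mT_k\sim e^{-2\alpha(k-\nu)}$ for $k-\nu=O(1/\alpha)$. Now (i) and (ii) follow from Theorem 6.1.

Let $\gamma=\infty$. We claim that *if $mT_k$ is bounded, then $k\ge1$ eventually and $k/s\to\infty$.* Indeed, $mT_0\ge c\min(m,n)\to\infty$. If $1\le k\le Ks$ along a subsequence, apply Lemma 5.2(b) up to the index $\lfloor2s\rfloor$ and Lemma 5.2(c) beyond it. This gives $T_k\ge c_Ke^{-C_Ks}$, whence $mT_k\to\infty$. The claim follows. By Lemma 5.2(c), such $k$ also satisfy
$$
T_{k+1}/T_k\to0,\qquad T_k/T_{k-1}\to0. \tag{6.3}
$$

Let $k'$ be the least index with $mT_{k'}\le1$, and pass to a subsequence along which $mT_{k'}$ converges. Take $k=k'$ if the limit is positive. Otherwise take $k=k'-1$ and pass to a further subsequence. By (6.3), this $k$ has the required properties.

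Now consider any such $k$. By (6.1), eventually $k<e^2s+\log n$. By the claim applied to $k+1$, the first inequality in (6.2) is available, and it gives $T_k\to0$. For $0\le y<\lambda$ and $\ell=\lfloor m(k+1-y/\lambda_n)\rfloor$ we get
$$
\Lambda(\ell)=y+O(T_k+mT_{k+1})\to y.
$$
If $\lambda<\infty$ and $y>\lambda$, then either $\ell<0$ or $\Lambda(\ell)\ge c_y\,mT_{k-1}$, which tends to infinity by (6.3). By Theorem 6.1, $\mathbb P\{\lambda_n(k+1-L/m)\ge y\}$ tends to $e^{-y}$ for $0\le y<\lambda$ and to $0$ for $y>\lambda$. ∎

## 7. Asymptotics in the Tracy–Widom range

Put
$$
\delta=h\log^{5/6}(2m)=\Big(\frac{m\log^5(2m)}n\Big)^{1/6},\qquad
\Delta(n,m)=\sup_{\ell\in\mathbb Z}\big|\mathbb P\{L\le\ell\}-F^m(t(\ell))\big|.
$$

**Theorem 7.1.** *For all $n,m\ge1$,*
$$
c\min(1,\delta^2)\le\Delta(n,m)\le C\min(1,\delta^2).
$$
*In particular, as $n\to\infty$, we have $\Delta(n,m)\to0$ if and only if $m=o(n/\log^5n)$.*

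**Theorem 7.2.** *There are functions $F_r(t)=F_r(t;m,\theta)$, $r\ge2$, independent of $n$, with $|F_r|\le C_r\log^{5r/6}(2m)$, such that for all $N\ge2$, $n,m\ge1$, and $\ell\in\mathbb Z$,*
$$
\Big|\mathbb P\{L\le\ell\}-F^m(t)-\sum_{2\le r<N}h^rF_r(t)\Big|\le C_N\delta^N .
$$
*Here $t=t(\ell)$ and $\theta$ is the fractional part of $\ell/m$. The first correction is*
$$
F_2=-mF^{m-1}\Big(\frac{t^2}{60}F'+\frac1{10}F''\Big)+\frac m2\theta(1-\theta)F^m(\log F)''-\frac1{2m}(F^m)''. \tag{7.1}
$$

For $m=1$, (7.1) reduces to $-\frac{t^2}{60}F'-\frac35F''$, the term found in [Bn]. For $m=2$, both theorems apply to signed permutations embedded in $S_{2n}$, since their longest increasing subsequence has the law of $L_n^{col(2)}$ by [R].

**Corollary 7.3.** *For fixed $m$,*
$$
\mathbb E L=2\sqrt{mn}+m^{2/3}(mn)^{1/6}\int t\,dF^m(t)+\frac12+O(n^{-1/6}).
$$

*Proof of Corollary 7.3.* In $\mathbb EL=\sum_{0\le\ell<mn}\mathbb P\{L>\ell\}$ use Theorem 7.2 with $N=7$. The remainders add up to $O(nh^7)=O(h)$. By (7.3), (7.4), and (7.6) below, $F_r$ and $(F^m)''$ are $O_{m,r}(e^{-|t|})$. So the terms $h^rF_r$ add up to $O(h^{r-1})=O(h)$. The Euler–Maclaurin formula, applied to $\sum_{\ell\ge0}(1-F^m(t(\ell)))$, gives the three main terms with error $O(h)$. ∎

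*Proof of Theorem 7.2.* We proceed in four steps. Put
$$
\mathbf A=A_t\oplus\dots\oplus A_t\ \ (m\text{ copies}),\qquad \mu=\mu(t)=mT(t)e^{-mT(t)/4}.
$$
Thus $\Phi(\mathbf A)=F^m(t)$, and $\mu$ is the quantity of Lemma 4.3 for $\mathbf A$.

**Step 1.** We first expand $G$. Let $\vartheta_p=k_p-\ell/m$. It equals $1-\theta$ for $p\le j$ and $-\theta$ for $p>j$. Put
$$
\mathbf A^{(r)}(w)=\bigoplus_pA^{(r)}(t,\vartheta_p,w),\qquad \mathbf A_N(x,w)=\sum_{r<N}x^r\mathbf A^{(r)}(w).
$$
By Lemma 5.1 there are $c_0,c_N>0$ such that
$$
\|\mathbf A_N(x,w)-\mathbf A\|\le\|\mathbf A\|/16\qquad\text{for complex } |w|\le c_0/b,\ |x|\le c_N/b.
$$
By Lemma 4.3,
$$
|\Phi(\mathbf A_N(x,w))-F^m(t)|\le C\mu \tag{7.2}
$$
on this polydisc. For $r<N$ let $G_r(w)$ be the coefficient of $x^r$ in $\Phi(\mathbf A_N(x,w))$. It does not depend on $N$, and $G_0(w)=F^m(t+w)$. Cauchy's estimates give, for every real $t$,
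$$
|G_r^{(d)}(0)|\le C_{r,d}\,b^{r+d}\mu\qquad(r+d\ge1). \tag{7.3}
$$

Assume now that $hb\le c_N$, decreasing $c_N$ if necessary. Then $\ell\ge0$, because $-t\le b$. By (4.2), $G(ne^{-h^2w})$ is the value of $\Phi$ at the direct sum of the operators $\tilde B(w)$ of Lemma 5.1. This sum differs from $\mathbf A_N(h,w)$ by at most $C_N(hb)^N\|\mathbf A\|\le\|\mathbf A\|/16$. By (4.4) and (7.2), for $|w|\le c_0/b$ we have $|G(ne^{-h^2w})-F^m(t)|\le C\mu$ and
$$
G(ne^{-h^2w})=\sum_{r<N}h^rG_r(w)+O_N\big((hb)^N\mu\big).
$$
This expansion may be differentiated $d$ times at $w=0$, at the cost of a factor $O_d(b^d)$ in the remainder.

**Step 2.** We return to fixed $n$. The points $z=ne^{-h^2w}$ cover the disc $|z-n|\le cnh^2/b$. Since $h^3\sqrt n=\sqrt m\ge1$, Lemma 3.2 applies with $R=c/(hb)$ and $M=C\mu$.

We have $n=mh^{-6}$ and $z^r\partial_z^r=D(D-1)\cdots(D-r+1)$, where $D=-h^{-2}\partial_w$. For $r\ge1$, the term $\tau_r(n)G^{(r)}(n)$ is therefore a fixed linear combination of expressions
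$$
m^{a-r}h^{e}\,\partial_w^dG(ne^{-h^2w})\big|_{w=0},\qquad 0\le a\le r/2,\quad1\le d\le r,\quad e=6(r-a)-2d.
$$
Here $m^{a-r}\le1$ and $e\ge r\ge d$. Insert the expansion of Step 1 and collect powers of $h$. Since $e\ge r$, the coefficient $F_r$ of each power is a finite sum which does not depend on $N$. Since $e\ge d$, (7.3) gives
$$
|F_r(t)|\le C_rb^r\mu\qquad(r\ge1,\ t\in\mathbb R). \tag{7.4}
$$
For $hb\le c_N$ we obtain
$$
q_n=F^m(t)+\sum_{1\le r<N}h^rF_r(t)+O_N\big((hb)^N\mu+e^{-c/(hb)^2}\big). \tag{7.5}
$$

**Step 3.** We compute $F_1$ and $F_2$. Step 1 does not require $n$ to be an integer. So we may fix $m,\theta,t$ and let $s\to\infty$ through values for which $2s+t/h-\theta$ is an integer. Apply Proposition 4.4 to each factor of (2.1), at the point $t+\vartheta_ph$. Since $\sum\vartheta_p=0$ and $\sum\vartheta_p^2=m\theta(1-\theta)$, we find that $G_1(0)=0$ and that $G_2(0)$ is the sum of the first two terms of (7.1).

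The only expression in Step 2 with $e\le2$ has $r=d=2$ and $a=1$. It contributes $-h^2(F^m)''/(2m)$. Hence $F_1=0$, and (7.1) holds.

**Step 4.** We make (7.5) uniform. The asymptotics of $T$ give
$$
\mu\le Ce^{-c|t|^{3/2}}\quad(t\le1),\qquad \mu\le C\min\big(1,me^{-t^{3/2}}\big)\quad(t\ge1). \tag{7.6}
$$
Consequently $b^r\mu\le C_r\log^{5r/6}(2m)$ for all $t$, and (7.4) gives the stated bound on $F_r$. The theorem is now trivial when $\delta$ is bounded below, so let $\delta$ be small in terms of $N$.

The condition $hb\le\sqrt\delta$ defines an interval $[t_-,t_+]$ with
$$
t_+^{3/2}=\delta^{-3/5}\log(2m),\qquad t_-\le C-\tfrac12\log(1/\delta).
$$
On this interval the error in (7.5) is $O_N(\delta^N)$.

Outside $[t_-+1,t_+-1]$, (7.4) and (7.6) show that $F_r=O_N(\delta^N)$ for all $r<N$. There we also have $F^m\le e^{-mT}=O_N(\delta^N)$ on the left and $1-F^m\le mT=O_N(\delta^N)$ on the right.

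The points $t(\ell)$ have spacing $h/m\le1$, so each of $[t_-,t_-+1]$ and $[t_+-1,t_+]$ contains one of them. At these two points $q_n$ is within $O_N(\delta^N)$ of $0$ and of $1$, respectively. By monotonicity in $\ell$, the same is true for all $t<t_-$ and all $t>t_+$. ∎

*Proof of Theorem 7.1.* The upper bound is Theorem 7.2 with $N=2$. The lower bound takes two steps.

**Step 1: small $\delta$.** Fix a small absolute constant $\varepsilon>0$ and define $t_1$ by $mT(t_1)=\varepsilon$. Then $t_1$ is large and $t_1\asymp\log^{2/3}(2m)$. Choose $\ell$ divisible by $m$ with $t=t(\ell)\in[t_1,t_1+h]$. Since $h\sqrt{t_1}\le C\delta$, (4.1) gives $\varepsilon/2\le mT(t)\le\varepsilon$ for small $\delta$.

In (7.1) we have $\theta=0$. By (4.1), the term containing $t^2F'$ is at most $-ct^{5/2}mT(t)$, and the other terms are $O(t\,mT(t))$. If $\varepsilon$ is small enough, the first of these dominates, and $|F_2(t)|\ge c\log^{5/3}(2m)$. Theorem 7.2 with $N=3$ gives
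$$
\Delta\ge c\delta^2-C\delta^3.
$$
This proves the lower bound for $\delta\le\delta_0$, where $\delta_0>0$ is an absolute constant.

**Step 2: $\delta\ge\delta_0$.** Suppose that $\Delta\to0$ along a sequence of pairs with $\delta\ge\delta_0$. Each $\Delta(n,m)$ is positive, as one sees at $\ell=0$, and only finitely many such pairs have a given $m$. So $m\to\infty$. We pass to subsequences freely.

If $n$ is bounded, take $\ell=\lfloor m/2\rfloor$. Since $L$ is at least the color of the first point, $\mathbb P\{L\le\ell\}\le1/2$. But $t(\ell)$ has order $m^{1/6}$, so $F^m(t(\ell))\to1$. This is a contradiction.

Thus $n\to\infty$. Define $t_*$ by $mT(t_*)=1$, so that $t_*^{3/2}\sim\frac34\log m$. By (4.1),
$$
F^m\big(t_*+y/(2\sqrt{t_*})\big)\to\exp(-e^{-y}).
$$
The spacing $h/m$ is $o(t_*^{-1/2})$. Hence $\Delta\to0$ implies that an affine function of $L$ converges to the Gumbel law. The limits in Theorem 6.2(ii) and (iii) are nondegenerate and not of Gumbel type. By the convergence of types theorem, $\gamma=0$. Equivalently, $h\sqrt{t_*}\to0$.

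Take $\ell=mk$ with $t=t(\ell)\in[t_*,t_*+h]$. Then $mT(t)\to1$ and $F^m(t)\to e^{-1}$. Write $k=2s\cosh\alpha$, so that $\cosh\alpha=1+h^2t/2$. Then $\alpha\to0$ and $s\sinh^3\alpha\sim t^{3/2}\to\infty$. Moreover,
$$
4s(\alpha\cosh\alpha-\sinh\alpha)=\frac2h\int_0^t\operatorname{arccosh}\Big(1+\frac{h^2x}2\Big)dx=\frac43t^{3/2}-\Big(\frac1{30}+o(1)\Big)h^2t^{5/2}.
$$
By Lemma 5.2(e) and (4.1),
$$
\Lambda(\ell)=mT_k=(1+o(1))\exp\Big(\big(\tfrac1{30}+o(1)\big)h^2t^{5/2}\Big).
$$
Since $h^2t^{5/2}\asymp\delta^2\ge\delta_0^2$, we get $\liminf\Lambda(\ell)>1$. Theorem 6.1 then gives $\limsup\mathbb P\{L\le\ell\}<e^{-1}$, which contradicts $\Delta\to0$. ∎
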